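# Correlated attractors of an associative memory with long Hebbian length are solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Hopfield network whose learning window links patterns up to $d$ steps apart converts temporal order into correlations between attractors. The span of these correlations has so far been obtained numerically. We determine it exactly for large $d$, with proofs. In a long sequence, the overlap profile evoked by a stimulus converges to the soliton $(\sqrt{2\pi}\,d)^{-1}\operatorname{sech}(\mu/2d^2)$, and the correlation length is asymptotically $13.5\,d^2$. In a cycle of $P$ patterns the profile is an elliptic function, which becomes flat below the sharp threshold $P\simeq\pi^2d^2$. The results hold for the mean-field equations and for the network itself at small extensive load. In a long sequence the soliton is also the ground state.

*Introduction.* The temporal cortex can turn the order in which stimuli are learned into correlations between the activities they evoke [1]. Griniasty, Tsodyks and Amit reproduced this effect by coupling consecutive patterns in a Hopfield network [2], and the capacity and dynamics of their model were studied later [3,4]. Haga and Fukai enlarged the correlation span with an anti-Hebbian term [5]. They explained the effect qualitatively by splitting the energy into a self-interaction and a gradient penalty. Jiang, Zhou, Hou, Wong and Huang introduced an arbitrary Hebbian length $d$ and found that the span grows quickly with $d$ [6]. The spectrum of their coupling matrix was derived in Ref. [7].

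In these works the span comes from numerical solutions of self-consistent equations. The recent rigorous formula for the Hopfield free energy [8] concerns the model without coupling between patterns. To our knowledge, neither the growth law of the span nor the shape of the attractor has been derived.

Here we derive both for large $d$. The wide window makes the overlap profile diffuse along the sequence, while the fourth cumulant of the binary patterns focuses it. The two effects balance at a width of order $d^2$.

*Model.* We take the model of Ref. [6]. The entries $\xi_i^\mu=\pm1$, with $1\le i\le N$ and $\mu\in\mathbb Z_P$, are independent and unbiased. The couplings are $J_{ii}=0$ and

$$J_{ij}=\frac1N\sum_{\mu,\nu}\xi_i^\mu X_{\mu\nu}\xi_j^\nu .$$

Here $X_{\mu\mu}=c$, $X_{\mu\nu}=\gamma$ at cyclic distance $1,\dots,d$, and $X_{\mu\nu}=0$ otherwise. We fix $c\ge\gamma>0$ with $c/\gamma$ not an even integer, which avoids ties in the first update. This includes the reference case $c=\gamma=1$ of Ref. [6]. Put

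$$\Lambda=c+2\gamma d,\qquad k=X/\Lambda,\qquad D=\frac{\gamma d(d+1)(2d+1)}{3\Lambda}\simeq\frac{d^2}3,\qquad b=\sqrt{2/\pi}.$$

The matrix $k$ is convolution with a probability distribution of variance $D$.

The energy is $\mathcal H=-\frac12\sum J_{ij}s_is_j$. Starting from the stimulus $s(0)=\xi^0$, all neurons are updated in parallel by $s_i(t+1)=\operatorname{sgn}h_i(t)$, where $h=Js$. Ties are broken arbitrarily. The overlap vector $M^N_t$ has components $N^{-1}\sum_i\xi_i^\mu s_i(t)$. Its mean-field counterpart obeys

$$M_{t+1}=\big\langle\xi\operatorname{sgn}(\xi\cdot kM_t)\big\rangle,\qquad M_0=\delta_0, \tag{1}$$

where $\xi$ is uniform on $\{\pm1\}^P$ and $\operatorname{sgn}0=0$.

Let $C_t(\ell)$ be the average product of the signs of the mean fields evoked by two stimuli $\ell$ steps apart. As in Refs. [5,6], the correlation length is $\ell_c=\min\{\ell:C_t(\ell)<10^{-2}\}-1$.

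All limits are taken with

$$d\to\infty,\qquad P/D\to\rho\in(0,\infty],\qquad \alpha=P/N\to0,\qquad d^4\alpha\ln(1/\alpha)\to0. \tag{2}$$

In particular, for each $d$ one may send $N,P\to\infty$ at a fixed load such as $\alpha=d^{-5}$.

*A statistical mechanics analysis.* We first describe the mechanism. Proofs are in the Supplemental Material.

The right side of Eq. (1) is a gradient of the convex function $\phi(a)=\langle|a\cdot\xi|\rangle$. For Gaussian patterns $\phi(a)$ would equal $b|a|$, and the profile would diffuse until it was flat. For binary patterns and a slowly varying unit vector $u$,

$$\phi(u)\approx b\Big(1+\frac1{12}\sum_\mu u_\mu^4\Big).$$

This expansion is not true for every spread-out $u$. For $n$ equal weights, lattice effects replace $1/(12n)$ by $\pm1/(4n)$, a term of the same order. We show that slow variation of a nonconstant profile suppresses these effects.

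One update then acts, up to normalization, as $u\mapsto k(u+u^3/3)$. Writing $u_\mu=D^{-1/2}f(\mu/D)$ and $\tau=t/D$ gives

$$\partial_\tau f=\tfrac12f''+\tfrac13f^3-\lambda f,\qquad \int f^2=1, \tag{3}$$

on a circle of length $\rho$, or on the line if $\rho=\infty$. The multiplier $\lambda$ maintains the normalization. This is the normalized gradient flow of the focusing cubic Schrödinger equation [9,10]. It increases

$$\mathcal E(f)=\tfrac16\int f^4-\tfrac12\int f'^2 .$$

The maximizers of $\mathcal E$ are known [11,12]. Up to translation and sign they are

$$f_\rho(x)=\begin{cases}\rho^{-1/2},&\rho\le3\pi^2,\\[2pt] \dfrac{1}{\sqrt{12}\,E}\operatorname{dn}\Big(\dfrac{x}{6E},\sigma\Big),\quad 12KE=\rho,&3\pi^2<\rho<\infty,\\[6pt] \dfrac1{\sqrt{12}}\operatorname{sech}\dfrac x6,&\rho=\infty,\end{cases} \tag{4}$$

where $K$ and $E$ are the complete elliptic integrals of modulus $\sigma$. Let $F_\nu$ be the unit vector with components proportional to $f_\rho((\mu-\nu)/D)$, with $\mu-\nu$ taken in $(-P/2,P/2]$.

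*Results.* Our main result identifies the state reached from the stimulus. It holds at all late times, so it covers the final fixed point or cycle. We write $|\cdot|$ for the Euclidean norm.

**Theorem 1.** In the limit (2):

(a) The mean-field overlaps satisfy
$$\lim_{\tau\to\infty}\ \limsup_{d\to\infty}\ \sup_{t\ge\tau D}|M_t-bF_0|=0 .$$

(b) For every fixed $\tau$, $\max_{t\le\tau D}|M_t^N-M_t|\to0$ in probability. If $t_d/D\to\infty$, then
$$\sup_{t\ge t_d}\ \min_\nu|M_t^N-bF_\nu|\to0\quad\text{in probability.}$$

The minimum over $\nu$ allows the center to drift at very late times in a given network.

**Corollary.** If $t/D\to\infty$, then uniformly in $\ell$,
$$C_t(\ell)=\frac2\pi\arcsin(F_0\cdot F_\ell)+o(1).$$
With probability tending to one, the same expression gives the overlap of two late network states whose centers are $\ell$ apart. For $\rho=\infty$,

$$C_t(\ell)=\frac2\pi\arcsin\frac{y}{\sinh y}+o(1),\quad y=\frac{\ell}{6D},\qquad \ell_c\simeq2y_*d^2\approx13.5\,d^2, \tag{5}$$

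where $y_*\approx6.76$ solves $y/\sinh y=\sin(\pi/200)$. In the earlier regime $1\ll t\ll d^2$, one has instead $C_t(\ell)=\frac2\pi\arcsin e^{-\ell^2/4Dt}+o(1)$.

The span therefore grows first as $d\sqrt t$ and saturates only after a number of updates of order $d^2$. Its final value does not depend on $c/\gamma$ to leading order.

Equation (4) also gives a limit on the useful window. For $\rho\le3\pi^2$ the late correlation tends to one at every distance, so the identity of the stimulus is lost. For $\rho>3\pi^2$ the profile keeps a peak. The threshold is

$$P_c=3\pi^2D\simeq\pi^2d^2 .$$

Finally, in a long sequence the correlated attractor is the global energy minimum.

**Theorem 2.** Let $\rho=\infty$ in (2). With probability tending to one, every ground state has overlap vector within $o(1)$ of some $\pm bF_\nu$, and

$$\frac{\min\mathcal H}{N}=-\frac\Lambda\pi\Big(1+\frac{1+o(1)}{72\,d^2}\Big).$$

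For comparison, the replica-symmetric phase diagram of Ref. [6], computed for $d=1,2$, shows a dominant correlated attractor only in a narrow region at $d=1$.

Our laws are asymptotic and give no error bar at small $d$. Extrapolated there, they exceed the spans reported in Ref. [6], such as $\ell_c=15$ at $d=2$. We have not determined whether the difference comes from finite-$d$ corrections or from the slow relaxation described above.

*Conclusion.* At large Hebbian length, correlation conversion is governed by the cubic Schrödinger equation. This fixes the attractor profile, the correlation function, the quadratic growth of the span, and the window size beyond which a cyclic sequence no longer distinguishes its stimuli. We treated zero temperature and parallel updates, and we do not claim that the load condition in (2) is optimal. The anti-Hebbian regimes of Refs. [5,6] are not covered.

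---

# Supplemental Material

## A. Notation and kernel estimates

Implicit constants may depend on $c/\gamma$, $\rho$ and the fixed parameters of a lemma, but not on $d$, $P$, $N$ or $t$. Powers of vectors are taken entrywise. Put $(\nabla y)_\mu=y_{\mu+1}-y_\mu$ and $\operatorname{osc}y=\max y-\min y$. We use the discrete Sobolev inequality

$$\|y\|_\infty^2\le|y|^2/P+2|y||\nabla y|. \tag{S1}$$

The symbol of $k$ is
$$\hat k(\theta)=\Lambda^{-1}\Big[c-\gamma+\gamma\,\frac{\sin((d+\frac12)\theta)}{\sin(\theta/2)}\Big].$$
On $[-\pi,\pi]$ it satisfies
$$1-|\hat k|\asymp\min(1,D\theta^2),\qquad |\hat k|\lesssim\frac1{d|\theta|}.$$

Set $L_n=d\sqrt n$. By Plancherel's identity, for $n\ge1$,

$$|\nabla k^ny|\lesssim|y|/L_n,\qquad D|\nabla ky|^2+|y-ky|^2\lesssim|y|^2-|ky|^2. \tag{S2}$$

For $1\le n\lesssim D$, the entries of $k^n$ are $O(1/L_n)$. This is immediate for $n=1$ and follows by Fourier inversion for $n\ge2$.

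A *bell* is a nonnegative even function that is nonincreasing in the distance from $0$. Sums and cubes of bells are bells. So are convolutions, because a bell is a nonnegative combination of indicators of centered arcs. The kernel $k$ is a bell because $c\ge\gamma$.

## B. The mean absolute field

For a unit vector $u$, write $m=\|u\|_\infty^2$, $\kappa=\sum u_\mu^4$ and $\kappa_6=\sum u_\mu^6$. Call $u$ *$L$-regular*, with constant $R$, if

$$m\le R/L,\qquad|\nabla u|\le R/L,\qquad\operatorname{osc}u\ge1/(R\sqrt L).$$

**Lemma 1.** (i) $|\phi(u)-b|\lesssim m$.

(ii) If $u$ is $L$-regular and $L$ is large, then
$$\phi(u)=b\Big(1+\frac\kappa{12}+\frac{\kappa_6}{15}-\frac{5\kappa^2}{96}\Big)+O(L^{-3}).$$

Part (i) is known: Ref. [14] gives the quadratic bound, improving Ref. [13]. We prove it together with (ii).

*Proof.* Let $\varphi(z)=\prod_\mu\cos(zu_\mu)$. Then
$$\phi(u)-b=\frac1\pi\int_{\mathbb R}\frac{e^{-z^2/2}-\varphi(z)}{z^2}\,dz .$$

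*Large $z$.* Fix a smooth even cutoff $\chi$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Two integrations by parts show that
$$r(y)=\int(1-\chi(z))z^{-2}\cos(zy)\,dz=O\big((1+y^2)^{-1}\big).$$
Esseen's inequality [15] bounds the probability that $u\cdot\xi$ lies in any interval of length $1/Z$ by $O(Z^{-1}\int_{-Z}^Z|\varphi|)$. Hence

$$\Big|\int\big(1-\chi(z/Z)\big)\frac{\varphi(z)}{z^2}dz\Big|=\frac{|\langle r(Zu\cdot\xi)\rangle|}{Z}\lesssim Z^{-2}\int_{-Z}^Z|\varphi|. \tag{S3}$$

*Small $z$.* For $|z|\le m^{-1/2}$ we have $\varphi=e^{-z^2/2-\psi}$, where
$$0\le\psi=\kappa z^4/12+\kappa_6z^6/45+O(m^3z^8)\lesssim mz^4 .$$
Taking $Z=m^{-1/2}$ in (S3) proves (i). Expanding $e^{-\psi}$ to second order and integrating gives the terms in (ii), with error $O(m^3)$.

*Intermediate $z$.* Let $u$ be $L$-regular. Put $\Theta(x)=\int_0^x|\sin y|\,dy$ and $W(z)=\sum_\mu\sin^2(zu_\mu)$. Sum the inequality
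$$|\Theta(y)-\Theta(x)|\le|y-x|\big(|\sin x|+|y-x|\big)$$
over neighboring entries of $zu$. For $z>0$ this gives
$$\Theta(z\max u)-\Theta(z\min u)\le z|\nabla u|\sqrt{W(z)}+z^2|\nabla u|^2 .$$

If $z\ge m^{-1/2}$, then $z\operatorname{osc}u\gtrsim1$, so the left side is $\gtrsim zL^{-1/2}$. If also $z\le Z=c_1L^{3/2}$ with $c_1$ small, the last term is at most half the left side. Hence $W\gtrsim L$, and $|\varphi|\le e^{-W/2}$ is exponentially small in $L$ throughout this range. With this $Z$, the bound (S3) is $O(L^{-3})$. ∎

## C. One update

Put $\varepsilon=\sqrt{\alpha\ln(1/\alpha)}$, so that $\varepsilon=o(1/D)$. Let $\xi_i=(\xi_i^\mu)_\mu$ and $\phi_N(a)=N^{-1}\sum_i|a\cdot\xi_i|$.

With probability tending to one, the pattern matrix has operator norm at most $2\sqrt N$ [16, Theorem 4.6.1], and

$$|(\phi_N-\phi)(a')-(\phi_N-\phi)(a)|\lesssim\varepsilon|a'-a|+\varepsilon^2\qquad\text{for all }|a|,|a'|\le2. \tag{S4}$$

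To prove (S4), note that $|a'\cdot\xi|-|a\cdot\xi|$ has sub-Gaussian norm $O(|a'-a|)$. Apply Hoeffding's inequality to all pairs in an $\alpha$-net of the ball, which has at most $(5/\alpha)^P$ points. Both $\phi$ and $\phi_N$ are 2-Lipschitz, so passing from the net to the ball costs $O(\alpha)$.

We work on this event. Every state then has $|M|\le2$. Below, $M_t$ denotes either the network or the mean-field overlaps. In the mean-field case, read $\phi_N=\phi$ and $\alpha=\varepsilon=0$.

Since $J_{ii}=0$, the field $h_i/\Lambda$ differs from $\xi_i\cdot kM$ by at most $\alpha$. Suppose $|kM|\gtrsim1$, and put $u=kM/|kM|$. Then $m\lesssim1/d$ by the Cauchy–Schwarz inequality. The updated overlap $M^+$ satisfies

$$M^+\cdot u\ge\phi_N(u)-O(\alpha),\qquad M^+\cdot a\le\phi_N(a)\quad\text{for all }a. \tag{S5}$$

**Lemma 2.** Assume (S5) and $m\lesssim1/d$.

(i) $|M^+-bu|\lesssim\sqrt m+\varepsilon$ and $|M^+|\le b+O(m+\varepsilon)$.

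(ii) If $u$ is $L$-regular with $d\lesssim L\lesssim D$, then
$$M^+=b(1-\kappa/4)\big(u+u^3/3+e\big),\qquad|e|\lesssim L^{-3/2}+\varepsilon .$$

*Proof.* Let $\Psi$ be the degree-one homogeneous extension of the approximation to $\phi$ in the corresponding part of Lemma 1. Its Hessian is bounded near the unit sphere, uniformly in $P$.

Put $\eta=\sqrt m+\varepsilon$ in case (i) and $\eta=L^{-3/2}+\varepsilon$ in case (ii). In case (ii), $\eta=o(1/L)$, so vectors within $\eta$ of $u$ remain $L$-regular after normalization. In both cases, $|\phi-\Psi|\lesssim\eta^2$ within distance $\eta$ of $u$.

For any unit vector $n$, (S5) and (S4) now give
$$\eta M^+\cdot n\le\phi_N(u+\eta n)-\phi_N(u)+O(\alpha)\le\eta\,n\cdot\operatorname{grad}\Psi(u)+O(\eta^2).$$
Thus $|M^+-\operatorname{grad}\Psi(u)|\lesssim\eta$. The gradient is $bu$ in case (i), and $b[(1-\kappa/4)u+u^3/3]+O(m^2)$ in case (ii).

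For the norm bound in (i), combine $M^+\cdot u=b+O(m+\varepsilon)$ with the bound $O(\eta)$ on the orthogonal component. ∎

Let $u_t=kM_t/|kM_t|$, with associated quantities $m_t$ and $\kappa_t$. The Lyapunov function of parallel dynamics [17] is

$$\mathcal L_t=\frac1{N\Lambda}\sum_i|h_i(t)|=|kM_t|\,\phi(u_t)+O(\varepsilon). \tag{S6}$$

It is nondecreasing, because
$$\sum_i|h_i(t+1)|\ge s(t)\cdot Js(t+1)=\sum_i|h_i(t)| .$$
In the mean-field case $\mathcal L_t=\phi(kM_t)$, and the same argument applies.

## D. The first $O(d^2)$ updates

Let $\bar M$ be the first iterate of Eq. (1). It is a bell supported in $[-d,d]$ and constant on $1\le|\mu|\le d$. Its central entry is the probability that a sum of $2d$ signs has modulus less than $c/\gamma$, which is $O(d^{-1/2})$. Also $k\delta_0\cdot\bar M=\phi(k\delta_0)\asymp d^{-1/2}$. Hence all its nonzero entries are $\asymp d^{-1/2}$. Put $S=\sum_\mu\bar M^\mu\asymp\sqrt d$ and $p=\bar M/S$.

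In the network, $M_0=\delta_0+n$, where $|n|^2$ has mean at most $\alpha$. Since $c/\gamma$ is not even, $|\xi_i\cdot k\delta_0|\gtrsim1/d$ for every $i$. By the operator norm bound, the noise $n$ therefore changes at most $O(Nd^2|n|^2)$ signs in the first update. This changes $M_1$ by $O(d|n|)$. The mean-square sampling error of $N^{-1}\sum_i\xi_i\operatorname{sgn}(\xi_i\cdot k\delta_0)$ is at most $\alpha$. By Markov's inequality we may thus assume
$$|M_1-\bar M|=o(1/d).$$

In particular $|kM_1|\gtrsim1$. Monotonicity of (S6) gives $|kM_t|\gtrsim1$ for all $t\ge1$, so Lemma 2 applies at every later step.

Define positive multiples $v_t$ of $u_t$ by
$$v_1=kM_1/S,\qquad v_{t+1}=\frac{|v_t|\,kM_{t+1}}{b(1-\kappa_t/4)} .$$
Put $\mathcal N(v)=v^3/(3|v|^2)$. Whenever $u_t$ is $L_t$-regular, Lemma 2 gives
$$v_{t+1}=k\big(v_t+\mathcal N(v_t)+|v_t|e_t\big).$$

We compare $v_t$ with the error-free sequence $w_1=kp$, $w_{t+1}=k(w_t+\mathcal N(w_t))$. Equivalently,

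$$w_t=k^tp+\sum_{j=1}^{t-1}k^{t-j}\mathcal N(w_j). \tag{S7}$$

Use the norm $\|y\|_{(t)}=L_t^{1/2}(|y|+L_t|\nabla y|)$. By (S1), $\|y\|_\infty\lesssim\|y\|_{(t)}/L_t$ for $t\lesssim D$.

**Lemma 3.** Fix $\tau$. Uniformly for $1\le t\le\tau D$, the vector $w_t$ is a bell, and
$$\|w_t\|_{(t)}+\|w_t\|_1\lesssim1,\qquad|w_t|\gtrsim L_t^{-1/2},\qquad\operatorname{osc}w_t\gtrsim1/L_t,$$
$$\sum_\mu\mu^2w_{t,\mu}\le(d^2+Dt)\|w_t\|_1,\qquad\|w_t-k^tp\|_{(t)}\lesssim\sqrt t/d .$$
Moreover $\|v_t-w_t\|_{(t)}\to0$, and $u_t$ is $L_t$-regular.

*Proof.* *Lower bounds and moments.* Every term in (S7) is a bell. It therefore suffices to prove the lower bounds for $k^tp$. This probability vector has second moment $O(L_t^2)$. Hence $|k^tp|\gtrsim L_t^{-1/2}$ and $\max k^tp\gtrsim1/L_t$.

Its minimum is at most $1/P$, which gives the oscillation bound when $P/L_t$ is large. Otherwise, its inner product with $\cos(2\pi\mu/P)$ is $\hat k(2\pi/P)^t\hat p(2\pi/P)\gtrsim1$. Its oscillation is then $\gtrsim1/P\gtrsim1/L_t$.

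Adding $\mathcal N(w_t)$ multiplies $w_t$ by a function that is nonincreasing in $|\mu|$. This cannot increase the normalized second moment. Convolution with $k$ increases that moment by at most $D$.

*A Gronwall inequality.* Put $G(t,j)=d^{-1}(t/j)^{3/4}(t-j)^{-1/2}$. Then $\sum_{j<t}G(t,j)\lesssim\sqrt t/d$. Hölder's inequality with exponents $5/4$ and $5$ gives
$$\sum_{j<t}G(t,j)e^{-\Gamma(t-j)/D}\lesssim\Gamma^{-1/5}\qquad(t\le\tau D).$$
Weighting by $e^{-\Gamma t/D}$ with $\Gamma$ large shows that, for nonnegative $x_t$,

$$x_t\lesssim a+\sum_{j<t}G(t,j)x_j\quad\Longrightarrow\quad x_t\lesssim a. \tag{S8}$$

*Upper bounds.* We have $\|\mathcal N(w)\|_1\le\|w\|_\infty/3$, and the entries of $k^n$ are $O(1/L_n)$. Thus (S8) applies to $x_t=L_t\|w_t\|_\infty$ with $a=1$. It follows that
$$\|w_t\|_\infty\lesssim1/L_t,\qquad\|w_t\|_1\lesssim1,\qquad|\mathcal N(w_j)|\lesssim|w_j|/L_j .$$

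By (S2),
$$\|k^{t-j}y\|_{(t)}\lesssim G(t,j)L_j^{3/2}|y| .$$
Also $\|k^tp\|_{(t)}\lesssim1$. For $t=1$ this follows from $|p|\lesssim d^{-1/2}$, and for $t\ge2$ by splitting $k^t$ into two nearly equal powers. Applying (S8) to $\|w_t\|_{(t)}$ and returning to (S7) gives the remaining bounds on $w_t$.

*Comparison.* Let $x_t=\|v_t-w_t\|_{(t)}$. While $x_j$ is below a small fixed constant, $u_j$ is $L_j$-regular and
$$|\mathcal N(v_j)-\mathcal N(w_j)|\lesssim|v_j-w_j|/L_j .$$
Subtracting the two recursions gives
$$x_t\lesssim L_t^{1/2}\frac{|M_1-\bar M|}{S}+\sum_{j<t}G(t,j)\big(x_j+L_j|e_j|\big).$$
The first term is $o(1)$, and $L_j|e_j|\lesssim d^{-1/2}+D\varepsilon=o(1)$. Hence $x_t=o(1)$ by (S8), which closes the induction. ∎

## E. The continuum problem

Let $\mathcal E_\rho=\max\{\mathcal E(f):\|f\|_2=1\}$. The next lemma collects known facts [11,12].

**Lemma 4.** The only normalized stationary bells of Eq. (3) are $f_\rho$ and, for finite $\rho$, the constant. The maximizers of $\mathcal E$ are the translates of $\pm f_\rho$, and $\mathcal E_\infty=1/216$.

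Suppose that functions $g_n$, on circles whose lengths tend to $\rho$, satisfy $\|g_n\|_2\to1$ and $\liminf\mathcal E(g_n)\ge\mathcal E_\rho$. Then $\mathcal E(g_n)\to\mathcal E_\rho$, and their $L^2$ distance to the set of maximizers tends to zero.

*Proof.* The positive nonconstant bounded solutions of $\frac12f''+\frac13f^3=\lambda f$ are the translates of $\sqrt3\,l^{-1}\operatorname{dn}(x/l,\sigma)$, with $l>0$ and $0<\sigma\le1$. The case $\sigma=1$ is the sech. Minimal period $\rho$ and unit mass require $2Kl=\rho$ and $l=6E$.

The product $KE$ increases from $\pi^2/4$ to infinity. Indeed, its derivative is
$$\frac{E^2-(1-\sigma^2)K^2}{\sigma(1-\sigma^2)}>0 .$$
This gives Eq. (4) and the first claim.

For finite $\rho$, maximizing sequences are bounded in $H^1$, hence precompact in $L^4$. If $f$ is a maximizer, so is $|f|$, and the differential equation then excludes zeros. A nonconstant maximizer has minimal period $\rho$. Otherwise its period would be $\rho/n$ with $n\ge2$, and $f(x/n)$ would have larger $\mathcal E$. At the constant, the second variation along $\cos(2\pi x/\rho)$ has the sign of $2/(3\rho)-2\pi^2/\rho^2$. So the constant is not a maximizer when $\rho>3\pi^2$.

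On the line, every maximizing sequence has a subsequence converging in $H^1$, up to translations, to $\pm f_\infty$ [12]. Direct integration gives $\int f_\infty^4=1/18$ and $\int f_\infty'^2=1/108$. For circles of diverging length, cut at a point where $|g_n|$ is minimal and attach linear ramps of unit length. This changes the mass and $\mathcal E$ by $o(1)$ and reduces the claim to the line. ∎

**Lemma 5.** Every sequence in (2) has a subsequence along which the linear interpolation of $Dw_{\lfloor\tau D\rfloor,\,xD}$ converges to a function $V_\tau(x)$. The convergence is in $L^1\cap L^\infty$, locally uniformly in $\tau>0$. The function $f=V/\|V\|_2$ solves Eq. (3), and

$$\lambda=\frac{d}{d\tau}\ln\|V\|_2=\tfrac13\int f^4-\tfrac12\int f'^2. \tag{S9}$$

As $\tau\to\infty$, $f(\tau)\to f_\rho$ in $L^2$ and $\mathcal E(f(\tau))\uparrow\mathcal E_\rho$.

*Proof.* On compact time intervals, Lemma 3 bounds the $H^1$ norm, the $L^1$ norm and the second moment of the interpolation. On a smooth test function of $x=\mu/D$, the operator $D(k-1)$ converges to $\frac12\partial_x^2$. Pairings with test functions therefore change by $O(1/D)$ per step.

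The Arzelà–Ascoli theorem and a diagonal argument give a limit solving
$$\partial_\tau V=\tfrac12V''+\frac{V^3}{3\|V\|_2^2} .$$
Parabolic regularity justifies (S9) and the identity $d\mathcal E/d\tau=2\|\dot f\|_2^2$. Hence $f$ is bounded in $H^1$ for $\tau\ge1$, and $\int_1^\infty\|\dot f\|_2^2\,d\tau<\infty$. By Lemma 3, each $f(\tau)$ is a nonconstant bell.

*Finite $\rho$.* By parabolic smoothing, the orbit is precompact in $H^1$. Its limit set is connected and consists of stationary bells. By Lemma 4, it converges to $f_\rho$ or to the constant.

Suppose that $\rho>3\pi^2$ and the limit is constant. Put $\beta=\int f\cos(2\pi x/\rho)\,dx>0$. The function $f^3-3(\min f)^2f$ is nonincreasing in $|x|$, so its integral against this cosine is nonnegative. Thus
$$\dot\beta\ge\Big((\min f)^2-\lambda-\frac{2\pi^2}{\rho^2}\Big)\beta=\Big(\frac2{3\rho}-\frac{2\pi^2}{\rho^2}+o(1)\Big)\beta .$$
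This contradicts $\beta\to0$.

*The line.* Write $A=\int f'^2$, $Q=\int f^4$, $m=f(0)^2$ and $\zeta=\sqrt A\,\|\dot f\|_2$. Multiplying Eq. (3) by $f'$ and integrating over $[x,\infty)$ gives

$$\Big|\tfrac14f'^2+\tfrac1{12}f^4-\tfrac\lambda2f^2\Big|\le\zeta. \tag{S10}$$

We claim that there are times tending to infinity at which $\|\dot f\|_2\to0$ while $m$ stays bounded below. If $\mathcal E>0$ at some time, this follows from $m\ge Q\ge6\mathcal E$.

Otherwise $Q\le3A$ at all times, so $\lambda\le A/2$. Lemma 3 gives $\int x^2f\le\tau\int f$, and hence $\|f\|_1^2\lesssim\sqrt\tau$. By Hölder's inequality,
$$3A\ge Q\ge\|f\|_1^{-2}\gtrsim\tau^{-1/2}.$$
Thus $\int^\infty A^2\,d\tau=\infty$, and there are times tending to infinity at which $\|\dot f\|_2=o(A)$. At these times $\zeta=o(A^{3/2})$.

At $x=0$, (S10) gives $m^2\lesssim A^2+\zeta$. At every $x$ it gives $f'^2\le Am+4\zeta$. Since $f$ is a bell, $A\le2\sqrt m\,\|f'\|_\infty$. Therefore
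$$A^2\le4m(Am+4\zeta).$$
If $A\to0$ along a subsequence, then $m=o(A^{3/4})$ and the right side is $o(A^{9/4})$, a contradiction. So $A$ is bounded below, and the last inequality bounds $m$ below. This proves the claim.

At these times, (S10) gives $\lambda\ge m/6-o(1)$, so $\lambda$ is bounded away from zero. Normalized bells satisfy $f^2\le1/(2|x|)$, so a subsequence converges in $L^6$. Along a further subsequence,
$$f=\big(\lambda-\tfrac12\partial_x^2\big)^{-1}\big(\tfrac13f^3-\dot f\big)$$
converges in $H^2$ to a normalized stationary bell, which must be $f_\infty$. Hence $\mathcal E\uparrow\mathcal E_\infty$. Lemma 4 and evenness give $f(\tau)\to f_\infty$. ∎

## F. Control at all later times

Let $g_t$ be the trigonometric interpolation, in the variable $x=\mu/D$, of the part of $\sqrt D\,u_t$ with frequencies $|\theta|\le d^{-3/2}$.

**Lemma 6.** Suppose that $u_{t_0}$ is $D$-regular and $\mathcal L_{t_0}\ge b^2-O(1/D)$. Then, uniformly for $t>t_0$,
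$$m_t+|\nabla u_t|\lesssim1/D,\qquad|u_t-u_{t-1}|\lesssim D^{-1/2}.$$
The frequencies discarded in $g_t$ have norm $o(1)$. Whenever $\operatorname{osc}u_t\gtrsim D^{-1/2}$,

$$\mathcal L_t\le b^2\Big(1+\frac{\mathcal E(g_t)+o(1)}D\Big). \tag{S11}$$

For a fixed point of the dynamics, the regularity hypothesis is unnecessary.

*Proof.* Put $q_t=1-|kM_t|^2/|M_t|^2$. By (S6) and Lemmas 1(i) and 2(i),
$$b^2-O(1/D)\le\mathcal L_t\le b^2\sqrt{1-q_t}+O(m_{t-1}+m_t+\varepsilon).$$
Thus $q_t\lesssim m_{t-1}+m_t+1/D$. By (S2), $|\nabla u_t|^2\lesssim q_t/D$. Then (S1) gives
$$Dm_t\lesssim1+\sqrt{Dm_{t-1}+Dm_t}.$$
This bounds $Dm_t$ by induction, or directly at a fixed point. Consequently $q_t+|\nabla u_t|\lesssim1/D$.

By (S2) and Lemma 2(i), $kM_t=bu_{t-1}+O(D^{-1/2})$, which bounds the increment. It follows that $\kappa_t-\kappa_{t-1}=o(1/D)$. By (S1), also $\|u_t-u_{t-1}\|_\infty=o(D^{-1/2})$.

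Under the oscillation assumption, both $u_t$ and $u_{t-1}$ are therefore $D$-regular. Lemmas 1(ii) and 2(ii) show that $\phi(u_t)$ and $|M_t|$ both equal $b(1+\kappa_t/12)+o(1/D)$. Hence
$$\mathcal L_t=b^2\big(1+\kappa_t/6-q_t/2\big)+o(1/D).$$

The discarded frequencies have norm at most $O(d^{3/2}|\nabla u_t|)=o(1)$. By (S1), their supremum norm is $o(D^{-1/2})$. So $D\kappa_t=\int g_t^4+o(1)$. On the retained band, $1-\hat k^2=(1+o(1))D\theta^2\hat k^2$, so $Dq_t\ge\int g_t'^2-o(1)$. This proves (S11). ∎

**Proof of Theorem 1.** Both $u_t$ and its mean-field version are within $o(1)$ of $w_t/|w_t|$ for $1\le t\le\tau D$. Since $M_{t+1}=bu_t+o(1)$, this proves the first statement of (b).

For the late-time statements, it suffices to work along a subsequence given by Lemma 5. Fix a small $\delta>0$, and put $\Delta_t=\min_\nu|u_t-F_\nu|$. By Lemma 4 there is $\eta>0$ such that, under the bounds of Lemma 6 and for large $d$,
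$$\Delta_t\in[\delta,2\delta]\quad\Longrightarrow\quad\mathcal E(g_t)\le\mathcal E_\rho-2\eta .$$

Such a $u_t$ also has $\operatorname{osc}u_t\gtrsim D^{-1/2}$. For finite $\rho$, this holds because $u_t$ stays a fixed distance from the constant vectors. For $\rho=\infty$, its inner product with $F_\nu$ forces $\|u_t\|_\infty\gtrsim D^{-1/2}$, whereas $\min_\mu|u_{t,\mu}|\le P^{-1/2}$.

Choose $\tau$ such that $\mathcal E(f(\tau))>\mathcal E_\rho-\eta$ and $\|f(\tau+1)-f_\rho\|_2<\delta/2$. Put $t_0=\lfloor(\tau+1)D\rfloor$. For $\tau D<t\le t_0$, Eq. (S6), Lemma 1(ii) and the definition of $v_t$ give
$$\ln\frac{\mathcal L_t}{b^2}=\ln\frac{|v_t|}{|v_{t-1}|}-\frac{\kappa_{t-1}}4+\frac{\kappa_t}{12}+o(1/D).$$
By Lemmas 3 and 5, the sum over these $t$ converges to
$$\int_\tau^{\tau+1}\Big(\lambda-\frac16\int f^4\Big)d\tau'=\int_\tau^{\tau+1}\mathcal E(f(\tau'))\,d\tau'>\mathcal E_\rho-\eta .$$

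Since $\mathcal L_t$ is nondecreasing, for large $d$ we get
$$\mathcal L_t\ge b^2\Big(1+\frac{\mathcal E_\rho-\eta}{D}\Big)\qquad\text{for all }t\ge t_0 .$$
By (S11), $\Delta_t$ can never lie in $[\delta,2\delta]$ after $t_0$. It starts below $\delta$ and changes by $o(1)$ per step, so it stays below $\delta$ forever. This proves (b).

In the mean-field case $u_t$ is even. A nearby $F_\nu$ must then be close to $F_0$ or to its antipodal translate, with an error that vanishes with $\delta$. Small increments exclude a passage between these two when they differ. This proves (a). ∎

**Proof of the Corollary.** Since $m_t\to0$, the bivariate central limit theorem applies, uniformly in $\ell$, to the fields generated by $u_t$ and its translate. Standard Gaussian variables with correlation $r$ have sign correlation $\frac2\pi\arcsin r$. Theorem 1 gives the first formula. Equation (5) follows from
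$$\tfrac12\int\operatorname{sech}x\,\operatorname{sech}(x+y)\,dx=\frac{y}{\sinh y}$$
and the strict monotonicity of this function for $y>0$.

For a network state with $M=bF_\nu+o(1)$, Lemma 1(i) and (S4) give
$$N^{-1}\sum_i\big(|F_\nu\cdot\xi_i|-s_iF_\nu\cdot\xi_i\big)=o(1).$$
Apply Hoeffding's inequality with a union bound over $\nu$ and $\nu'$. For each fixed $\delta$, the fraction of neurons with $|F_\nu\cdot\xi_i|\le\delta$ is at most $\delta+o(1)$, and the empirical sign correlations converge to their means. Thus $s_i=\operatorname{sgn}(F_\nu\cdot\xi_i)$ for all but $o(N)$ neurons, which gives the network statement.

For $1\ll t\ll d^2$, Lemma 3 gives $u_t=k^tp/|k^tp|+o(1)$. By Plancherel's identity and the bounds on $\hat k$, this is within $o(1)$ of the normalized Gaussian profile of variance $Dt$. Two such profiles at distance $\ell$ have inner product $e^{-\ell^2/4Dt}+o(1)$. ∎

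**Proof of Theorem 2.** Every state satisfies
$$-\frac{2\mathcal H}{N\Lambda}=M\cdot kM+O(\alpha).$$

Take the trial state $s_i=\operatorname{sgn}(F_0\cdot\xi_i)$. It satisfies (S5) with the $D$-regular vector $u=F_0$. Lemma 2(ii), together with $F_0\cdot(1-k)F_0\le\frac D2|\nabla F_0|^2$, gives
$$M\cdot kM\ge b^2\Big(1+\frac{\mathcal E_\infty-o(1)}D\Big).$$

A ground state has $s_ih_i\ge0$ for every $i$. It is therefore a fixed point when ties keep the current spin, and $\mathcal L=-2\mathcal H/(N\Lambda)$ obeys the same lower bound. Since $\mathcal L\le b^2+O(m+\varepsilon)$, it has $m\gtrsim1/D$. Because $P\gg D$, this implies $\operatorname{osc}u\gtrsim D^{-1/2}$.

Now (S11) gives $\mathcal E(g)\ge\mathcal E_\infty-o(1)$. Lemmas 4 and 2(i) identify the overlap vector as $\pm bF_\nu+o(1)$ and give the matching upper bound on $\mathcal L$. The energy formula follows from $b^2/2=1/\pi$ and $216D\simeq72d^2$. ∎
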